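\documentclass[useAMS,usenatbib]{mn2e}
\usepackage{amsmath,amssymb}

\title{The solar system test for the modified inertia models of MOND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\maketitle

\begin{abstract}
Modified Newtonian Dynamics (MOND) can be formulated as modified gravity or as modified inertia. The first version is tightly constrained by the planetary ephemerides. The second is thought to leave the planets almost undisturbed, and only weak limits have been placed on its interpolating function $\mu$. In this article, we derive an analytic precession formula, valid for any eccentricity, for theories in which each frequency component of the motion has its own inertia, as in the models of Milgrom. The mean position of a planet turns slowly with its perihelion, and in these models the inertia of this slow component is set by the Galactic acceleration, not the solar one. This gives Mars an extra precession of $-85(1-\mu)$ milliarcseconds per century, where $\mu$ is evaluated at only a few times $a_0$. The published precession data require $1-\mu<0.006$. For Milgrom's basic choices of frequency kernel, the limits on the two popular families of interpolating functions rise from $p\ge1.22$ and $\delta\ge0.33$ to $p>2.3$ and $\delta>1.7$. This excludes the standard function and the function used for the radial acceleration relation, both of which passed the earlier test. The limits assume quasi-periodic motion and rest on a comparison of secular rates.
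\end{abstract}

\section{Introduction}
The rotation curves of galaxies show a mass discrepancy wherever the acceleration falls below $a_0\approx1.2\times10^{-10}$ m/s$^2$. Modified Newtonian Dynamics (MOND) attributes this to a change in the laws of dynamics instead of dark matter \citep{M83}. One can change the field equation, which gives the modified gravity version \citep{BM84,M10}, or the law of motion, which gives the modified inertia version \citep{M94}. In both, the transition to Newtonian dynamics is described by an interpolating function (IF), which galaxies measure through the radial acceleration relation (RAR; \citealt{MLS16}).

The solar system tests the modified gravity version in two ways. A slow approach to the Newtonian limit changes the solar force directly \citep{SJ06}. In addition, the Galactic field induces a quadrupole which depends on the IF near $a_0$ \citep{M09,BN11}. The Cassini data limit this quadrupole \citep{H14,H16}, and \citet{DHF24} found a tension of $8.7\sigma$ with the RAR under their fiducial assumptions (see the \citealt{WP26} for a recent review).

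The quadrupole limit does not apply to modified inertia. Explicit many-body models of modified inertia have been constructed in Fourier space by \citet{M11,M22,M23}. They were found to give a much weaker Galactic effect in the inner solar system \citep{M23}, so modified inertia is regarded as a way to avoid the tension. The planetary limits proposed for this version are those of \citet{CL22}. They treated the algebraic MOND relation as a central force and obtained $p\ge1.22$ and $\delta\ge0.33$ for two families of IF. These limits allow both the standard IF ($p=2$) and the RAR function ($\delta=1$).

In this article, we calculate the precession from the equations of motion of the modified inertia models themselves. The central-force formula turns out not to hold for them, even for nearly circular orbits. More importantly, we find a new term, which appears only when the orbit is eccentric and is already precessing because of the other planets. It measures the IF at a few $a_0$, and it leads to much stronger limits. The closest earlier idea that we know is a remark by \citet{M11} that a low-frequency component could give a long-period comet an anomalous acceleration near the Sun. The planets were there expected to be nearly unaffected.

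\section{The general precession formula}
We assume that the motion is quasi-periodic, as in classical planetary theory. The position of a body in an inertial frame is then a sum of harmonic components ${\bf R}_\omega(t)$ with frequencies $\omega$, which we call lines. Let ${\bf g}_\omega(t)$ be the lines of the Newtonian gravitational field ${\bf g}$ along the true trajectory. The law of motion of \citet{M22} is
\begin{equation}
\mu_\omega\ddot{\bf R}_\omega={\bf g}_\omega,
\label{law}
\end{equation}
where the real inertia factor $\mu_\omega$ can depend on $\omega$ and on the whole trajectory. In this section we leave this dependence unspecified.

Writing Eq.~(\ref{law}) as $\ddot{\bf R}_\omega={\bf g}_\omega+(1-\mu_\omega)\ddot{\bf R}_\omega$ and summing over the lines, the heliocentric position ${\bf r}={\bf R}-{\bf R}^\odot$ of a planet obeys $\ddot{\bf r}={\bf g}-{\bf g}^\odot+{\bf f}$, with
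\begin{equation}
{\bf f}=\sum_\omega\left[(1-\mu_\omega)\ddot{\bf R}_\omega-(1-\mu^\odot_\omega)\ddot{\bf R}^\odot_\omega\right].
\label{force}
\end{equation}
This is exact. On any given solution the inertia factors are numbers and ${\bf f}$ is an ordinary function of time, so the usual perturbation equations apply.

Let $a$, $e$, $n$, $M$ and $\varpi$ be the semi-major axis, eccentricity, mean motion, mean anomaly and longitude of perihelion. We work in the orbital plane. To first order in ${\bf f}$, Lagrange's equation \citep{BC61} gives the extra precession rate
\begin{equation}
\Delta\dot\varpi=\frac{\sqrt{1-e^2}}{na^2e}\left\langle{\bf f}\cdot\frac{\partial{\bf r}}{\partial e}\right\rangle .
\label{lagrange}
\end{equation}
The derivative is taken on the mean ellipse at fixed $a$, $M$ and $\varpi$, and the brackets denote the average over the mean anomalies. If ${\bf r}$ is written as a complex number $z$, the ellipse has the standard expansion
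\begin{equation}
z=a\sum_{k=-\infty}^{\infty}X_k(e)\exp[i(kM+\varpi)],
\label{ellipse}
\end{equation}
where $X_0=-3e/2$ and, for $k\ge1$,
\begin{equation}
X_{\pm k}=\frac1k\left[J_k'(ke)\pm\frac{\sqrt{1-e^2}}{e}J_k(ke)\right].
\end{equation}
Here $J_k$ are the Bessel functions. For small $e$, we have $X_1\approx1-e^2/2$ and $X_2\approx e/2$, and the other coefficients with $k\ne0$ are $O(e^2)$.

The lines fall into four groups. The {\it orbital lines} come from the terms with $k\ne0$. The {\it secular lines} come from the term with $k=0$, because $e$ and $\varpi$ vary slowly. The {\it Galactic lines} describe the motion of the whole system around the Galaxy. The {\it mixed lines} contain the mean anomaly of another planet, so they average to zero in Eq.~(\ref{lagrange}). We calculate the first two groups here and return to the others in Sections 3.1 and 3.4.

For the orbital lines, the frequencies are $|k|n$ to leading order, and the Sun responds with ${\bf R}^\odot_\omega\approx-(m/M_\odot){\bf R}_\omega$, where $m$ is the mass of the planet. Let $\mu_k$ and $\mu_k^\odot$ be the corresponding inertia factors, both close to one, and define
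\begin{equation}
\epsilon_k=1-\mu_k+\frac{m}{M_\odot}(1-\mu_k^\odot).
\label{eps}
\end{equation}
Eq.~(\ref{force}) then gives the force
\begin{equation}
f_{\rm orb}=-n^2a\sum_{k\ne0}\epsilon_kk^2X_k\exp[i(kM+\varpi)].
\label{forb}
\end{equation}
In Eq.~(\ref{lagrange}), only the products of terms with equal $k$ survive the average. Therefore,
\begin{eqnarray}
\Delta\dot\varpi_{\rm orb}&=&-\frac{n\sqrt{1-e^2}}{e}\sum_{k\ne0}\epsilon_kk^2X_k\frac{dX_k}{de}\nonumber\\
&\to&n(\epsilon_1-\epsilon_2)\qquad{\rm for}\ e\to0.
\label{orb}
\end{eqnarray}
The virial theorem gives $\sum k^2X_k^2=1$ for every $e$. Hence Eq.~(\ref{orb}) vanishes when all $\epsilon_k$ are equal, as it should for a mere rescaling of the mass.

The secular lines make up the mean position of the planet,
\begin{equation}
z_s=-\tfrac32ae\exp(i\varpi).
\end{equation}
For a fixed ellipse this is constant and contributes nothing. For a real planet, $a$ has no secular variation but $e$ and $\varpi$ do, so that
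\begin{equation}
\ddot z_s=\tfrac32a\left[eW-i(2\dot e\dot\varpi+e\ddot\varpi)\right]\exp(i\varpi),
\label{zs}
\end{equation}
where
\begin{equation}
W=\dot\varpi^2-\ddot e/e.
\end{equation}
Suppose that the secular lines have a common inertia factor $\mu_s$, which we will verify in Section 3.1. Their force is then $(1-\mu_s)\ddot z_s$. The secular lines of the Sun are smaller by the planetary mass ratios and can be dropped.

This force is practically constant over one orbit. For any such force, only $\langle\partial z/\partial e\rangle=-\frac32a\exp(i\varpi)$ enters Eq.~(\ref{lagrange}), and we recover the known response to a uniform field \citep[e.g.][]{DS91}:
\begin{equation}
\Delta\dot\varpi=-\frac{3\sqrt{1-e^2}}{2nae}f_\parallel,
\label{stark}
\end{equation}
where $f_\parallel$ is the component towards the perihelion. By Eq.~(\ref{zs}), $f_\parallel=\frac32(1-\mu_s)aeW$, and so
\begin{equation}
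\Delta\dot\varpi_s=-\frac{9\sqrt{1-e^2}}{4n}\,(1-\mu_s)\left(\dot\varpi^2-\frac{\ddot e}{e}\right).
\label{main}
\end{equation}
The general precession formula is the sum of Eq.~(\ref{orb}) and Eq.~(\ref{main}). It is exact in $e$, and each part is of leading order in the planetary perturbations. Note that we have not assumed $1-\mu_s$ to be small. The small parameter in Eq.~(\ref{main}) is $\dot\varpi/n$, which is $2\times10^{-5}$ for Mars. For the same reason, $W$ can be taken from conventional planetary theory.

Both parts can be checked without averaging, by solving Eq.~(\ref{law}) directly in a simple case. Consider a test particle on a nearly circular orbit in a central field of strength $g(r)$, such as that of the Sun and a ring:
\begin{equation}
z=r_0\exp(int)\left[1+\alpha\exp(i\kappa t)+\beta\exp(-i\kappa t)\right],
\end{equation}
with small real $\alpha$ and $\beta$. The precession rate is $n-\kappa\equiv sn$. The three lines have the frequencies $n$, $(2-s)n$ and $sn$, and the inertia factors $\mu_1$, $\mu_2$ and $\mu_s$. The field is $-gz/r$, with $r=r_0[1+(\alpha+\beta)\cos\kappa t]$. Let $b=-\frac12d\ln(g/r)/d\ln r$. To first order in $\alpha$ and $\beta$, Eq.~(\ref{law}) gives $\mu_1n^2=g(r_0)/r_0$ and
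\begin{eqnarray}
\mu_2(2-s)^2\alpha&=&\mu_1[\alpha-b(\alpha+\beta)],\nonumber\\
\mu_ss^2\beta&=&\mu_1[\beta-b(\alpha+\beta)].
\end{eqnarray}
Expressing $\alpha$ and $\beta$ through $\alpha+\beta$ and adding them, we get
\begin{equation}
\frac{\mu_1}{\mu_1-\mu_2(2-s)^2}+\frac{\mu_1}{\mu_1-\mu_ss^2}=\frac1b.
\label{disp}
\end{equation}
When all inertia factors equal one, this is the Newtonian relation $\kappa^2=(4-2b)n^2$. Now take $|s|\ll1$ and $\mu_1,\mu_2\approx1$, and subtract the Newtonian relation with the same $b$. To leading order, $\frac49(\mu_2-\mu_1-\Delta s)-(1-\mu_s)s^2=0$, or
\begin{equation}
\Delta s=\mu_2-\mu_1-\tfrac94(1-\mu_s)s^2.
\end{equation}
This agrees with Eqs.~(\ref{orb}) and (\ref{main}) in both sign and magnitude.

\section{Testing the modified inertia models}
We now apply the formula to the models of \citet{M22}, in which
\begin{equation}
\mu_\omega=\mu\left[\frac{{\cal A}(\omega)}{a_0}\right],\qquad
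{\cal A}(\omega)=\sum_{\omega'}\theta\left(\frac{\omega'}{\omega}\right)\omega'^2R_{\omega'}.
\label{model}
\end{equation}
Here $R_{\omega'}$ is the root-mean-square length of ${\bf R}_{\omega'}(t)$, and the kernel $\theta(y)\ge0$ is non-increasing with $\theta(1)=1$. A circular orbit has a single line, so the increasing function $\mu(x)$ is the IF measured by rotation curves.

The kernel must fall at large $y$, so that the fast internal motions of a star do not affect its orbit in a galaxy. The basic examples are $\theta=2/(1+y^2)$ and $\theta=\exp(1-y)$ \citep{M22}, and the step function that equals 1 for $y\le1$ and 0 otherwise \citep{M11}. All three satisfy
\begin{equation}
y^2\theta(y)\le C
\label{tail}
\end{equation}
with $C=2$. The calculation below holds for any kernel that obeys this bound and stays close to $\theta(0)$ for $y\lesssim10^{-2}$.

\subsection{The inertia factors}
Eq.~(\ref{tail}) gives $\theta(\omega'/\omega)\omega'^2\le C\omega^2$. Therefore, if ${\cal A}_{\rm G}$ is the contribution of the Galactic lines to Eq.~(\ref{model}), we have
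\begin{equation}
0\le{\cal A}(\omega)-{\cal A}_{\rm G}(\omega)\le C\omega^2\ell,
\label{bound}
\end{equation}
where $\ell$ is the sum of $R_{\omega'}$ over all other lines. Eq.~(\ref{ellipse}) gives $\ell\approx(1+2e)a$. We adopt $\ell=2a$ to allow for the inclination and the splitting of the lines.

The eccentricity vector of Mars is dominated by two secular modes near 18 arcsec per year, and all the fundamental modes lie below 30 arcsec per year, or $4.6\times10^{-12}$ s$^{-1}$ \citep{MD99}. At these frequencies, the right-hand side of Eq.~(\ref{bound}) is at most about $0.16a_0$ for Mars, and about $a_0$ for Saturn. Thus the solar acceleration of Mars, although it is $2.1\times10^7a_0$, contributes almost nothing to the inertia of its secular lines.

The Galactic frequencies are of order $10^{-15}$ s$^{-1}$, far below the secular ones. Hence ${\cal A}_{\rm G}\approx\theta(0)g_e$, where $g_e=2.32\times10^{-10}$ m/s$^2$ is the Galactic acceleration of the Sun \citep{Gaia21}. The secular lines therefore share the inertia factor
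\begin{equation}
\mu_s\approx\mu(x_s),\qquad x_s=\theta(0)g_e/a_0\approx1.93\,\theta(0).
\label{xs}
\end{equation}
For the step function, $2/(1+y^2)$ and $\exp(1-y)$, we get $x_s=1.93$, $3.87$ and $5.26$ respectively. A larger $x_s$ weakens the test. We will quote limits for $x_s=6$, which leaves some room for the small shift in Eq.~(\ref{bound}) and for the non-circular motion of the Sun in the Galaxy.

At the Galactic frequency itself, Eq.~(\ref{bound}) shows that the other lines add at most about $10^{-18}$ m/s$^2$ to ${\cal A}$ for Mars or the Sun. Since $\mu$ is increasing, the Galactic accelerations of the two bodies differ by no more than this amount. By Eq.~(\ref{stark}), the resulting precession is below $10^{-3}$ milliarcseconds (mas) per century, and we neglect it.

For the orbital lines of a nearly circular test orbit, Eq.~(\ref{model}) gives ${\cal A}(kn)\approx\theta(1/k)n^2a$. With $x=n^2a/a_0$, Eq.~(\ref{orb}) becomes
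\begin{equation}
\Delta\dot\varpi_{\rm orb}=n\left\{\mu[\theta(1/2)x]-\mu(x)\right\}\ge0.
\end{equation}
This is prograde or zero, whereas the central-force formula of \citet{CL22} is retrograde. The algebraic MOND relation is exact for circular orbits in modified inertia \citep{M94}, but the precession depends on the neighbouring non-circular orbits, where it fails.

\subsection{The constraint from Mars}
Table 1 gives the mean elements of six planets from \citet{S94}. For Mars, $W=6.175\times10^{-3}$ kyr$^{-2}$, $n=3340.6$ kyr$^{-1}$ and $\sqrt{1-e^2}=0.9956$. Eq.~(\ref{main}) gives $-4.14\times10^{-6}(1-\mu_s)$ rad per kyr, or
\begin{equation}
\Delta\dot\varpi_s=-85.4\,(1-\mu_s)\ \mbox{mas per century}.
\label{mars}
\end{equation}
The slow tilting of the orbital plane and the secular lines of the Sun change this coefficient by less than one per cent.

Table 2 compares the predictions with the supplementary precessions allowed by two independent ephemerides, which already include the Newtonian and general relativistic effects. For Mars, EPM2011 gives $-0.020\pm0.037$ mas per century \citep{PP13}. INPOP10a gives $-0.04\pm0.15$ mas per century, where the interval corresponds to a 5 per cent change in the post-fit residuals \citep{F11}.

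To be conservative, we take the wider interval and triple its width, so that $\Delta\dot\varpi>-0.49$ mas per century. For any IF whose orbital term is negligible, we obtain
\begin{equation}
1-\mu(x_s)<6\times10^{-3}.
\label{limit}
\end{equation}
The $3\sigma$ interval of EPM2011 would give $1.6\times10^{-3}$ instead.

\subsection{The general IF and the $\delta$-family IF}
We consider the two families tested by \citet{CL22}. They are usually written as $g=\nu(g_N/a_0)g_N$, where $g_N$ is the Newtonian acceleration \citep{FM12}. Using $\mu=1/\nu$ and $g_N/a_0=\mu x$, the general IF and the $\delta$-family IF are respectively
\begin{equation}
\mu=(1+x^{-p})^{-1/p},\qquad
\mu^\delta=1-\exp[-(\mu x)^{\delta/2}].
\label{families}
\end{equation}

We first deal with small $p$ and $\delta$, for which the prograde orbital term could cancel Eq.~(\ref{mars}). By Eq.~(\ref{forb}), Saturn has an extra sunward acceleration of about $\epsilon_1n^2a$, where $n^2a=6.5\times10^{-5}$ m/s$^2$ and $m/M_\odot=2.86\times10^{-4}$. Both terms of Eq.~(\ref{eps}) are positive. For $p\le1.4$, the first term alone gives more than $4\times10^{-13}$ m/s$^2$. For the second term, we apply Eq.~(\ref{bound}) to the Sun with $\ell=3\times10^9$ m, twice the sum of its reflex radii. This gives ${\cal A}<3000a_0$ at the orbital frequency of Saturn, so for $\delta\le0.6$ the second term also gives more than $4\times10^{-13}$ m/s$^2$. The Cassini ranging data limit an anomalous radial acceleration of Saturn to about $10^{-14}$ m/s$^2$ \citep{F10}, which rules out these ranges.

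For larger $p$ and $\delta$, we can bound the orbital term of Mars. Since $\theta(y)\ge1$ for $y\le1$, the orbital lines of Mars have ${\cal A}\ge2.1\times10^7a_0$. At the same frequencies the Sun has ${\cal A}>1700a_0$, because of its acceleration towards Jupiter. At the eccentricity of Mars, the only negative weight $k^2X_kdX_k/de$ in Eq.~(\ref{orb}) is that of $k=1$, which is approximately $-e$, and the weights sum to zero. Hence $|\Delta\dot\varpi_{\rm orb}|\le n\max\epsilon_k$, with $n=6.89\times10^{10}$ mas per century and $m/M_\odot=3.23\times10^{-7}$.

This bound is 3.2 mas per century at $p=1.4$ and 3.4 mas per century at $\delta=0.6$. For $x_s\le6$, Eq.~(\ref{mars}) gives retrograde rates of at least 4.6 and 28 mas per century at these two points, so the sum is excluded in both cases. As $p$ or $\delta$ increases, the bound falls much faster than Eq.~(\ref{mars}), and it is below $10^{-3}$ mas per century at the limits found next. Therefore, Eq.~(\ref{limit}) applies to both families.

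Let $\mu_*=0.994$. Solving Eq.~(\ref{families}) for $x$, Eq.~(\ref{limit}) becomes
\begin{equation}
x_s>(\mu_*^{-p}-1)^{-1/p},\qquad
x_s>\frac{[-\ln(1-\mu_*^\delta)]^{2/\delta}}{\mu_*}
\label{thresholds}
\end{equation}
for the two families respectively. For $x_s\le6$, these conditions require
\begin{equation}
p>2.3,\qquad\delta>1.7.
\label{result}
\end{equation}
The $3\sigma$ interval of EPM2011 would give $p>2.9$ and $\delta>1.9$. The limits for the individual kernels are shown in Table 3.

In particular, the standard IF predicts a retrograde precession of at least 1.1 mas per century, and the RAR function predicts at least 8.3 mas per century. These are about 30 and 220 times the uncertainty of EPM2011. The improvement comes from the new term and not merely from the choice of data. For $p=2$, the central-force formula gives only $-1.5\times10^{-4}$ mas per century for Mars and $-0.015$ mas per century for Saturn, well within the intervals of Table 2.

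\subsection{The periodic terms}
Like the earlier precession tests \citep{BN11,CL22}, our test compares secular rates. However, the ranging data cover only a few decades, so a mixed line of long period could act as a temporary precession. We have not calculated every such line. The following are estimates for the two that appear most important.

The first is the great inequality of Jupiter and Saturn, with a frequency of about 1470 arcsec per year. It modulates the eccentricity of Jupiter by about $4\times10^{-4}$, and this passes to Mars through a Laplace--Lagrange coupling of about 5 arcsec per year. The second derivative of the eccentricity vector of Mars changes by the product of these three numbers, about 3 (arcsec per year)$^2$. This is small compared with $eW=25$ (arcsec per year)$^2$. For Saturn, the same inequality can exceed the secular term, which is why we do not base Eq.~(\ref{limit}) on Saturn.

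The second is the acceleration of the Sun towards Neptune, which is only $2.8a_0$. For the step and exponential kernels, the inner planets and the Sun have nearly the same inertia at this frequency and fall together. For $\theta=2/(1+y^2)$, the Sun has ${\cal A}\approx40a_0$, while the Earth and Mars have ${\cal A}>3000a_0$. Both planets then feel nearly the same heliocentric force, directed away from Neptune, as in the effect studied by \citet{N70}.

This force opposes Eq.~(\ref{mars}) for Mars, but we can bound its influence by using the Earth. During 1976--2010 it pointed within $47^\circ$ of the perihelion of the Earth, and the coefficient in Eq.~(\ref{stark}) is 4.5 times larger for the Earth than for Mars. Its retrograde effect on the Earth was therefore more than three times its effect on Mars. Whatever its strength, this force and the secular lines together give
\begin{equation}
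\Delta\dot\varpi_{\rm Earth}+3\Delta\dot\varpi_{\rm Mars}\le-290\,(1-\mu_s)\ \mbox{mas per century}.
\end{equation}
Adding the uncertainties linearly, the observed combination is $0.13\pm0.30$ for EPM2011 and $-0.32\pm1.35$ for INPOP10a. At the limit of Eq.~(\ref{limit}), the right-hand side is $-1.74$, which lies below both intervals.

The mixed lines also leave secular terms quadratic in their amplitudes. We neglect these, because the strong mixed lines of Mars lie at or above the orbital frequency of Saturn, where ${\cal A}\gtrsim150a_0$ and $1-\mu_\omega\ll1-\mu_s$. Beyond these estimates, we assume that the periodic terms do not accidentally cancel Eq.~(\ref{mars}). To save the RAR function, they would have to remove 94 per cent of the signal for Mars, and also a secular term of about 200 mas per century or more for Saturn.

\section{Discussion}
In this article, we have derived the precession formula for theories with frequency-dependent inertia. Its main part, Eq.~(\ref{main}), is absent for a circular orbit or a fixed ellipse. In the models of \citet{M22}, it makes the orbit of Mars sensitive to the IF at an acceleration more than six orders of magnitude below that of the planet itself. For the basic kernels, the limits $p\ge1.22$ and $\delta\ge0.33$ of \citet{CL22} are replaced by $p>2.3$ and $\delta>1.7$.

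This reverses the expected comparison between the two versions of MOND. For the RAR function, modified gravity predicts a quadrupole $Q_2\approx3\times10^{-26}$ s$^{-2}$ \citep{DHF24}, which gives Mars a precession of order $Q_2/n\approx0.2$ mas per century. The three modified inertia models give 10--27 mas per century. Therefore, they do not relieve the tension between the solar system and the RAR. A much sharper transition, such as the value $\delta\approx4$ reported by \citet{V26}, is allowed for the two smooth kernels.

Eq.~(\ref{limit}) also has a consequence that holds for any smooth IF with a negligible orbital term, and for any $\theta(0)$. A nearby wide binary shares the Galactic acceleration of the Sun. If its period is below about $10^6$ yr, each of its orbital lines has ${\cal A}\gtrsim\theta(0)g_e$ and hence $\mu_\omega\gtrsim\mu_s$. Its internal acceleration can then exceed the Newtonian value by only about one per cent at most. These models therefore cannot explain the enhancement of about 40 per cent reported by \citet{C23}, and they agree with the null result of \citet{B24}. \citet{DHF24} reached the corresponding conclusion for modified gravity.

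Our results do not rule out modified inertia as a whole. First, theories that are not of the form of Eq.~(\ref{law}) need a separate calculation. Second, other kernels can evade Eq.~(\ref{result}). By Eq.~(\ref{thresholds}), the standard IF passes if $\theta(0)\gtrsim5$, and the RAR function passes if $\theta(0)\gtrsim14$. The RAR function could also be saved by a long tail with $\theta(4\times10^4)\gtrsim10^{-6}$, which requires $C\gtrsim10^3$. Third, the real planetary motion is weakly chaotic over millions of years \citep{L89}. We have assumed that the inertia is set by the lines of the quasi-periodic approximation. A theory that is sensitive to the broadening of these lines could behave differently.

Finally, we have used published supplementary precessions and have not fitted an ephemeris. Such a fit would be the natural next step, since it could include the periodic terms and the more recent ranging data. For the secular part, one only has to add the force $(1-\mu_s)\ddot z_s$ to each planet and solve for the single parameter $1-\mu_s$.

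\begin{table}
\caption{Mean elements of six planets at J2000, referred to the fixed ecliptic and equinox \citep{S94}, and $W=\dot\varpi^2-\ddot e/e$. Angles are in radians and time is in kyr.}
\begin{tabular}{lccccc}
\hline\hline
Planet & $n$ & $e$ & $10^5\ddot e$ & $10^2\dot\varpi$ & $10^3W$\\
\hline
Mercury & 26088 & 0.20563 & $-0.567$ & 2.7727 & 0.796\\
Venus & 10213 & 0.00677 & $+1.963$ & 0.0851 & $-2.90$\\
Earth & 6283.1 & 0.01671 & $-2.535$ & 5.6298 & 4.686\\
Mars & 3340.6 & 0.09340 & $-1.613$ & 7.7475 & 6.175\\
Jupiter & 529.69 & 0.04850 & $-9.427$ & 3.7615 & 3.359\\
Saturn & 213.30 & 0.05555 & $-12.87$ & 9.8880 & 12.09\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}
\caption{The precession rate from Eq.~(\ref{main}) divided by $1-\mu_s$, and the supplementary precession rates of EPM2011 \citep{PP13} and INPOP10a \citep{F11}. All values are in mas per century, and negative values are retrograde.}
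\begin{tabular}{lccc}
\hline\hline
Planet & $\Delta\dot\varpi_s/(1-\mu_s)$ & EPM2011 & INPOP10a\\
\hline
Mercury & $-1.4$ & $-2.0\pm3.0$ & $0.4\pm0.6$\\
Venus & $+13$ & $2.6\pm1.6$ & $0.2\pm1.5$\\
Earth & $-34.6$ & $0.19\pm0.19$ & $-0.2\pm0.9$\\
Mars & $-85.4$ & $-0.020\pm0.037$ & $-0.04\pm0.15$\\
Jupiter & $-294$ & $58.7\pm28.3$ & $-41\pm42$\\
Saturn & $-2630$ & $-0.32\pm0.47$ & $0.15\pm0.65$\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}
\caption{The predicted precession of Mars (mas per century) for the standard IF and the RAR function, and the lower limits on $p$ and $\delta$ from Eq.~(\ref{thresholds}), rounded down. The last row shows how the limits weaken for a larger $x_s$.}
\begin{tabular}{lccccc}
\hline\hline
Kernel & $x_s$ & $p=2$ & $\delta=1$ & $p_{\rm min}$ & $\delta_{\rm min}$\\
\hline
Step function & 1.93 & $-9.6$ & $-27.1$ & 5.2 & 4.0\\
$2/(1+y^2)$ & 3.87 & $-2.7$ & $-14.2$ & 2.9 & 2.1\\
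$\exp(1-y)$ & 5.26 & $-1.5$ & $-9.9$ & 2.5 & 1.8\\
Adopted value & 6 & $-1.16$ & $-8.3$ & 2.3 & 1.7\\
$\theta(0)\approx5$ & 10 & $-0.42$ & $-3.9$ & 1.9 & 1.3\\
\hline\hline
\end{tabular}
\end{table}

\section{Data availability statement}
No new data were generated. The tabulated predictions follow from the formulae in the text and the published values cited, without any numerical integration.

\end{document}
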